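\documentclass[a4paper,oneside,reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,hmargin=2.2cm,vmargin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the plank theorem for cube annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bakaev and Polyanskii that settled
Andr\'as Bezdek's conjecture on square annuli. Remove from the unit cube in
$\R^d$ an axis-parallel box whose side lengths add up to at most $d-1$.
The theorem says that finitely many planks covering the rest of the cube must
have total width at least one. We apply Bang's lemma once, with weights given
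by a closed formula, and verify the outcome using the Cauchy--Schwarz
inequality and the nonnegativity of a variance. The proof is the same in all
dimensions and needs no continuity argument, compactness, or calculus.
\end{abstract}

\maketitle

\section{Introduction}

Two parallel hyperplanes in $\R^d$ at distance $w>0$ bound a closed set called
a \emph{plank} of \emph{width}~$w$. Its interior is an \emph{open plank}.
Answering a question that goes back to Tarski~\cite{Tar32},
Bang~\cite{Ban51} showed that the total width of a finite plank covering of a
convex body is never less than the width of the narrowest plank containing
the body.

A.~Bezdek~\cite{Bez03} raised the question of whether this bound survives when
a small homothetic hole is cut out of the body. It does for some polygons and
not for others, and White and Wisewell~\cite{WW07} determined which ones.
Further bodies for which it fails appear in~\cite{AHL26}. For a disk with a
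concentric hole, Bakaev and Yehudayoff~\cite{BY26} gave a positive answer.

Throughout, boxes, cubes, and squares are closed and have edges parallel to the
coordinate axes. Bezdek~\cite{Bez03} showed that a square hole of side at most
$1-1/\sqrt2$ does not make the unit square cheaper to cover, and conjectured
that the true threshold is $1/2$. Bakaev and Polyanskii recently confirmed this.

\begin{theorem}[\cite{BP26}]\label{thm:square}
For squares $Q,H\subset\R^2$ of sides $1$ and $1/2$, respectively, every finite
plank covering of $Q\setminus\inter H$ has total width at least one.
\end{theorem}

In $\R^d$, cubical holes of side at most $1-1/\sqrt d$ were treated by Smurov,
Bogataya, and Bogatyi~\cite{SBB10}, and slightly larger ones for $d=2,3$ by
Ambrus, Corbo, Goto, Leitz, and Mawhinney~\cite{ACG26}. The general theorem of
Bakaev and Polyanskii reaches side $1-1/d$ and allows holes with unequal sides.
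It contains Theorem~\ref{thm:square} as the case $d=2$, $h_1=h_2=1/2$.

\begin{theorem}[\cite{BP26}]\label{thm:cube}
Suppose that $Q\subset\R^d$, $d\ge2$, is a unit cube and that $H\subset\R^d$ is
a box with sides $h_1,\dots,h_d$, where $h_1+\dots+h_d\le d-1$. Then every
finite plank covering of $Q\setminus\inter H$ has total width at least one.
\end{theorem}

Neither constant can be improved. One plank of width one covers $Q$, and if
$H\subset\inter Q$, then the $2d$ planks between corresponding facets of $Q$
and $H$ cover $Q\setminus\inter H$ and have total width $d-\sum_jh_j$.

The purpose of this note is to prove Theorem~\ref{thm:cube} more simply.
The proof in~\cite{BP26} first rescales the coordinate axes, and the scales
determine the signed sums in Bang's lemma. Keeping these sums inside the cube
then amounts to a nonlinear system of inequalities for the scales. After a
perturbation of the normals, a solution is found by the intermediate value
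theorem in the plane, and by minimizing over a compact set of scales in
general. In both cases it is verified through a two-variable inequality proved
by concavity.

We proceed in the opposite order. Each plank first receives a weight, and the
scales are read off from the weights, so that all but one of the $d$
constraints hold by definition. Suitable weights can be written down
explicitly; see~\eqref{eq:weights}. This formula, together with
Lemma~\ref{lem:variance}, is the new ingredient. It replaces the perturbation,
the search for the scales, and the two-variable inequality.

The remaining ingredients are borrowed. Covering the hole by one extra
coordinate plank is Bezdek's idea~\cite{Bez03}. From~\cite{BP26} we take the use
of diagonal scalings, the choice~\eqref{eq:direction} of the direction of the
extra plank, the elementary bound~\eqref{eq:norm}, and the grouping of the other
coordinates by the Cauchy--Schwarz inequality. Adapting the Euclidean structure
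before applying Bang's lemma goes back to Ball~\cite{Bal91}; see also Akopyan
and Polyanskii~\cite{AP26}.

\section{Bang's lemma with weights}\label{sec:bang}

From now on $Q=[-\frac12,\frac12]^d$. We write $\|\cdot\|$ for the Euclidean
norm and $u_{ik}$ for the $k$th coordinate of a vector $u_i$. The next statement
is Bang's lemma~\cite{Ban51,Bal91} for a diagonal inner product, and its proof
is the usual one. Column sums like those in~\eqref{eq:columns} were also used by
Yehuda and Yehudayoff~\cite{YY21} to keep Bang's point in a cube.

\begin{lemma}\label{lem:bang}
Let $u_i\in\R^d$, $s_i\in\R$, and $\theta_i\ge0$ for $0\le i\le m$. If positive
numbers $S_1,\dots,S_d$ satisfy
\begin{equation}\label{eq:columns}
 \sum_{i=0}^m\theta_i|u_{ik}|\le S_k\qquad\text{for all }k,
\end{equation}
then there is a point $z\in Q$ such that
\[
 |\langle u_i,z\rangle-s_i|\ge\frac{\theta_i}2\sum_{k=1}^d\frac{u_{ik}^2}{S_k}
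 \qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Given signs $\varepsilon_0,\dots,\varepsilon_m\in\{-1,1\}$, put
$z_k:=\frac1{2S_k}\sum_i\varepsilon_i\theta_iu_{ik}$. Then $z\in Q$
by~\eqref{eq:columns}. Take the signs for which
$\sum_kS_kz_k^2-\sum_i\varepsilon_i\theta_is_i$ is largest. Flipping
$\varepsilon_i$ subtracts $\varepsilon_i\theta_iu_{ik}/S_k$ from each $z_k$, so
it lowers this expression by
\[
 2\varepsilon_i\theta_i\bigl(\langle u_i,z\rangle-s_i\bigr)
 -\theta_i^2\sum_{k=1}^d\frac{u_{ik}^2}{S_k},
\]
which must be nonnegative. If $\theta_i>0$, divide by $2\theta_i$. If
$\theta_i=0$, there is nothing to prove.
\end{proof}

\section{Holes in every dimension}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Assume that $Q\setminus\inter H$ has a finite plank covering of total width less
than one. Replace its members by slightly wider open planks, and add one open
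plank orthogonal to $(1,\dots,1)$ so that the widths $w_1,\dots,w_m$ add up to
exactly one. Normalizing the normal vectors in $\ell_1$, write these planks as
\[
 P_i=\bigl\{z\in\R^d:|\langle u_i,z\rangle-s_i|<\tfrac12w_i\|u_i\|\bigr\},
 \qquad \sum\nolimits_k|u_{ik}|=1.
\]
All sums over $i$ below run from $1$ to $m$.

The $d$ numbers $h_j+\sum_iw_i|u_{ij}|$ add up to at most $d$, so we can fix $j$
with
\begin{equation}\label{eq:direction}
 h_j+\sum\nolimits_iw_i|u_{ij}|\le1.
\end{equation}
Put $p_i:=|u_{ij}|$ and $q_i:=\sum_{k\ne j}|u_{ik}|=1-p_i$. Then
\begin{equation}\label{eq:norm}
 0<\|u_i\|\le\sqrt{p_i^2+q_i^2}=\sqrt{1-2p_iq_i}\le1-p_iq_i=p_i^2+q_i.
\end{equation}
Define the weights by
\begin{equation}\label{eq:weights}
 \theta_i:=w_i\,\frac{p_i^2+\sigma}{p_i^2+q_i},
 \qquad\text{where}\quad
 \sigma:=\frac{\sum_i\mu_iq_i}{\sum_i\mu_i}
 \quad\text{and}\quad
 \mu_i:=\frac{w_ip_i}{p_i^2+q_i}.
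\end{equation}
The added plank has $p_i,q_i>0$, so $\sigma$ is well defined and positive, and
all $\theta_i$ are positive. By Lemma~\ref{lem:variance} below,
\begin{equation}\label{eq:sums}
 \sum\nolimits_i\theta_ip_i=\sum\nolimits_iw_ip_i
 \qquad\text{and}\qquad
 \sum\nolimits_i\theta_iq_i\le\sigma.
\end{equation}

To account for the hole, let $u_0$ be the $j$th standard basis vector, let
$s_0$ be the $j$th coordinate of the center of $H$, and let $\theta_0:=h_j$. Set
\[
 S_j:=1\qquad\text{and}\qquad
 S_k:=\sum\nolimits_i\theta_i|u_{ik}|\quad\text{for }k\ne j.
\]
These numbers are positive, again because of the added plank.
Condition~\eqref{eq:columns} holds for $k\ne j$ by definition, and for $k=j$
by~\eqref{eq:direction} and the equality in~\eqref{eq:sums}. Let $z\in Q$ be the
point given by Lemma~\ref{lem:bang}.

For $i=0$, the lemma gives $|z_j-s_0|\ge h_j/2$, so $z\notin\inter H$. Now let
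$i\ge1$. Since $\sum_{k\ne j}S_k\le\sigma$ by~\eqref{eq:sums}, the
Cauchy--Schwarz inequality yields
\[
 (p_i^2+\sigma)\sum_{k=1}^d\frac{u_{ik}^2}{S_k}
 \ge\Bigl(p_i^2+\sum_{k\ne j}S_k\Bigr)
    \Bigl(p_i^2+\sum_{k\ne j}\frac{u_{ik}^2}{S_k}\Bigr)
 \ge(p_i^2+q_i)^2.
\]
Together with~\eqref{eq:weights} and~\eqref{eq:norm}, this shows that
\[
 |\langle u_i,z\rangle-s_i|
 \ge\frac{\theta_i}2\sum_{k=1}^d\frac{u_{ik}^2}{S_k}
 \ge\frac{w_i}2(p_i^2+q_i)
 \ge\frac{w_i}2\|u_i\|.
\]
Thus $z$ is a point of $Q\setminus\inter H$ that lies in no $P_i$, a
contradiction.
\end{proof}

\section{A variance estimate}\label{sec:variance}

\begin{lemma}\label{lem:variance}
Let $w_i,p_i,q_i\ge0$ satisfy $p_i+q_i=1$, $\sum_iw_i=1$, and $\sum_iw_ip_i>0$.
Then the numbers defined in~\eqref{eq:weights} satisfy~\eqref{eq:sums}.
\end{lemma}

\begin{proof}
Directly from~\eqref{eq:weights},
\[
 w_ip_i-\theta_ip_i=\mu_i(q_i-\sigma),
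 \qquad
 \theta_iq_i-\sigma w_i=\mu_ip_i(q_i-\sigma),
 \qquad
 \sum\nolimits_i\mu_i(q_i-\sigma)=0.
\]
Summing the first identity over $i$ gives the equality in~\eqref{eq:sums}.
Summing the second one and substituting $p_i=(1-\sigma)-(q_i-\sigma)$ gives
\[
 \sum\nolimits_i\theta_iq_i-\sigma=-\sum\nolimits_i\mu_i(q_i-\sigma)^2\le0.
 \qedhere
\]
\end{proof}

\subsection*{Declaration on the Use of AI}
This note was prepared by Claude, an AI system.

\end{document}
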